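# Convergent Poincaré series for the Cauchy kernels of every Schottky group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antipov and Silvestrov proved that a quasimultiplicative Cauchy kernel exists for Schottky groups. They could represent it by a Poincaré series only when that series converges absolutely. We show that there is a single ordering of the free group in which the series converges to the kernel for every Schottky group of the given rank, classical or not, and every finite-dimensional unitary representation. The product for the Schottky–Klein prime function converges in the same order. We also give deterministic summation formulas with geometric error, and show that the customary ordering by word length can diverge exponentially.

## 1. Introduction

### 1.1 Setting

Let $\mathcal A=\{\pm1,\dots,\pm g\}$. A *marked Schottky group* $G$ is given by Möbius maps $\gamma_a$ ($a\in\mathcal A$, $\gamma_{-a}=\gamma_a^{-1}$) for which there are Jordan domains $D_a\subset\widehat{\mathbb C}$ with disjoint closures and
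$$\gamma_a\big(\widehat{\mathbb C}\setminus\overline{D_{-a}}\big)=D_a .$$
After a small perturbation we may take the boundaries smooth. They need not be circles. Every free basis of a Schottky group admits such domains [Ch].

The marking identifies $G$ with the free group $\mathbb F_g$, and $|\sigma|$ denotes word length. Put $\mathcal F=\widehat{\mathbb C}\setminus\bigcup\overline{D_a}$. The group acts freely on its connected domain of discontinuity $\Omega=\bigcup_\sigma\sigma(\overline{\mathcal F})$.

Let $\rho:G\to U(r)$ be a representation and $U_a=\rho(\gamma_a)$. Put $h_\tau(z)=1/(\tau-z)$. Given $\tau\in\Omega\cap\mathbb C$ and $z_0\in\Omega\setminus G\tau$, a *quasimultiplicative kernel* is an $r\times r$ matrix function $M(z)=M(z,z_0,\tau)$, holomorphic on $\Omega\setminus G\tau$, such that

1. $M-h_\tau I$ is holomorphic at $\tau$;
2. $M(z_0)=0$;
3. $M(\sigma z)-\rho(\sigma)M(z)$ is independent of $z$, for each $\sigma\in G$.

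Formally, $M$ is the Poincaré series
$$\sum_{\sigma\in G}k_\sigma,\qquad k_\sigma(z,z_0,\tau)=\rho(\sigma)^{-1}\left(\frac1{\tau-\sigma z}-\frac1{\tau-\sigma z_0}\right).\tag{1}$$
Let $Y=\Omega\times\Omega\times(\Omega\cap\mathbb C)$. *Locally uniformly on $Y$* means uniformly near each point of $Y$, after discarding the finitely many terms that have poles there.

### 1.2 Previous results

The series (1) converges absolutely for groups of Burnside's first class [Bu], that is, when the limit set has Hausdorff dimension less than 1. Not all Schottky groups are of this class [Ak]. The use of conditionally convergent automorphic series goes back to Myrberg [My].

- Antipov and Silvestrov [AS, Theorem 4.1] proved the existence of $M$ for $r=1$ and used it to solve the Hilbert problem with discontinuous coefficients. They have the representation (1) only for first-class groups.
- Mityushev [Mi1, Mi2] removed the first-class hypothesis for groups formed from inversions in disjoint circles. For these groups he proved uniform convergence in order of word length, including for unitary characters. Sewing expansions are also available for groups defined by round circles; see [Tu].
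- For the prime function, Pollicott [Po] and Yamamoto and Miyoshi [YM] obtain convergence, and [YM] an error rate, when the dimension is less than 1. The latter paper (2026) describes a general convergence theory as open.

All these convergence results assume either small dimension or round circles. I know of no earlier result that covers all Schottky groups, even for trivial $\rho$.

### 1.3 New results

To the pairs $\{\sigma,\sigma^{-1}\}$, $\sigma\in\mathbb F_g\setminus\{\mathrm{id}\}$, attach independent exponential random variables $\xi_\sigma=\xi_{\sigma^{-1}}$ of mean 1. Set
$$T_\sigma=\frac{|\sigma|\log|\sigma|}{\xi_\sigma},\qquad\text{so that}\qquad \mathbb P(T_\sigma\le T)=|\sigma|^{-|\sigma|/T}.\tag{2}$$
These probabilities are summable over $\sigma$, so almost surely every set $\{\sigma:T_\sigma\le T\}$ is finite. List the identity, and then the pairs in increasing order of $T_\sigma$. Almost surely only the generators are tied, and we order them arbitrarily. This gives an enumeration $\sigma_0,\sigma_1,\dots$ of $\mathbb F_g$ with $\sigma_{2j}=\sigma_{2j-1}^{-1}$. It uses no geometric data.

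**Theorem A.** *For every marked Schottky group and every $\rho:G\to U(r)$, the kernel $M$ exists and is unique. Almost every enumeration as above has the following property. Simultaneously for all marked Schottky groups of rank $g$, all $r$ and all $\rho:G\to U(r)$,*
$$M=\sum_{j=0}^\infty k_{\sigma_j}\qquad\text{locally uniformly on }Y.$$

No rate is claimed in Theorem A. The next theorem is deterministic and gives rates. For $0<\kappa<1$ let
$$\psi(x)=\frac{\operatorname{artanh}\kappa x}{\operatorname{artanh}\kappa},$$
and let $w_{N,n}\in[0,1]$ be the sum of the Taylor coefficients of $\psi^n$ of degree at most $N$.

**Theorem B.** *For every marked Schottky group and every $\rho:G\to U(r)$, the following hold locally uniformly on $Y$.*

(a) $M=\lim_{\varepsilon\downarrow0}\sum_{\sigma}|\sigma|^{-\varepsilon|\sigma|}k_\sigma$, *where $0^0=1$ and each sum converges absolutely.*

(b) *For each $\kappa$ close enough to 1 there is $\vartheta<1$ such that* $M=\sum_{|\sigma|\le N}w_{N,|\sigma|}k_\sigma+O(\vartheta^N)$.

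(c) *Suppose there are disjoint round discs $D_a^*$ and $\Delta<1$ such that each pair $(D_a^*,D_a)$ is Möbius equivalent to $(\{|z|<1\},\{|z|<\Delta\})$. Then*
$$M=\sum_{|\sigma|\le N}k_\sigma+O(\Delta^{2N}).$$
*The ratio $\Delta^2$ cannot be lowered in general.*

Such discs $D_a^*$ exist whenever the $D_a$ are round. In the symmetric scalar case the qualitative convergence in (c) is Mityushev's. Part (c) adds an explicit ratio that is independent of $g$ and $\rho$.

Word length cannot replace the ordering in Theorem A. Write
$$b_\sigma(z,\tau)=\frac{\sigma'(z)}{(\tau-\sigma z)^2},$$
which is $\partial_zk_\sigma$ for trivial $\rho$.

**Theorem C.** *There are a marked Schottky group and points $z,\tau\in\Omega\cap\mathbb C$ in different orbits such that*
$$\limsup_{n\to\infty}\Big|\sum_{|\sigma|=n}b_\sigma(z,\tau)\Big|^{1/n}>1 .$$
*In particular, for this group and trivial $\rho$, the series (1) ordered by word length does not converge locally uniformly.*

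Section 6 applies these results to abelian differentials, the prime function and the Hilbert problem.

Unitarity cannot simply be dropped. Take $\gamma_1z=qz$ and $\rho(\gamma_1)=q$, with $0<|q|<1$. Property 3 makes the Laurent coefficient of $z$ in $M$ the same on both sides of the circle $|z|=|\tau|$, while property 1 makes it jump. So no kernel exists.

The proofs use several classical tools: Ruelle's transfer operators, the area method behind the Grunsky inequalities, Lindelöf summation, and symmetrization of random sums [LT]. The idea of obtaining convergence by random rearrangement is due to Garsia [Ga]. The key new step is Proposition 1. For non-circular boundaries the area identity has an extra term, but this term does not affect real eigenvalues.

## 2. The transfer operator

Matrices carry the Hilbert–Schmidt inner product, linear in the first argument. For a holomorphic matrix function $f$ put $\|f\|_V^2=\iint_V|f'|^2\,dx\,dy$. For a smooth Jordan domain $D$ put
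$$[f,h]_D=\frac1{2i}\int_{\partial D}\langle df,h\rangle,\qquad [f,h]_b=[f,h]_{D_b}.$$
Both quantities are conformally invariant. The form $[\cdot,\cdot]_D$ is Hermitian. It is unchanged if constants are added to $f$ and $h$, or if both are multiplied on the left by one unitary matrix. We use three further facts.

**(S1)** By Stokes' theorem, $[f,f]_D=\|f\|_D^2$ if $f$ is holomorphic near $\overline D$. If $V$ is the common exterior of smooth Jordan domains $E_j$ with disjoint closures, and $f$ is holomorphic near $\overline V$, then $\|f\|_V^2=-\sum_j[f,f]_{E_j}$.

**(S2)** If $D$ is round, $f$ is holomorphic near $\overline D$, and $h$ is holomorphic near $\widehat{\mathbb C}\setminus D$, then $[f,h]_D=0$. This is the orthogonality of positive and negative Fourier modes.

**(S3)** We have $[f\circ\gamma_{-b},h\circ\gamma_{-b}]_b=-[f,h]_{-b}$, because $\gamma_{-b}$ maps $\partial D_b$ to $\partial D_{-b}$ and reverses the boundary orientation.

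Let $\mathcal H$ be the Hilbert space of tuples $u=(u_a)$, where $u_a$ is a holomorphic matrix function on $D_a$ modulo constants and $\|u\|^2=\sum\|u_a\|_{D_a}^2<\infty$. Define
$$(\mathcal Lu)_b=\sum_{a\ne-b}U_a^{-1}\,u_a\circ\gamma_a\big|_{D_b}.$$
Since $\gamma_a(\overline{D_b})\subset D_a$ for $b\neq-a$, Montel's theorem shows that $\mathcal L$ is compact.

For $u\in\mathcal H$ put $v_b=U_{-b}^{-1}\,u_{-b}\circ\gamma_{-b}$. This function is holomorphic outside $\overline{D_b}$, and
$$\|v_b\|_{\widehat{\mathbb C}\setminus\overline{D_b}}=\|u_{-b}\|_{D_{-b}},\qquad(\mathcal Lu)_b=\sum_{c\ne b}v_c\big|_{D_b}.\tag{3}$$

**Proposition 1.** *Every real eigenvalue of $\mathcal L$ lies in $(-1,1)$.*

*Proof.* Let $\mathcal Lu=\lambda u$ with $u\ne0$ and $\lambda\in\mathbb R\setminus\{0\}$. By (3), each $u_b$ extends holomorphically across $\partial D_b$. Hence so does each $v_b$.

The sum $v=\sum_cv_c$ is holomorphic near $\overline{\mathcal F}$, and it is not constant. Otherwise the identity $v_b=v-\sum_{c\ne b}v_c$ would extend each $v_b$ holomorphically to the sphere, which forces $u=0$.

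On $\partial D_b$ we have $v=v_b+\lambda u_b+\mathrm{const}$. By (S1) and (3),
$$0<\|v\|_{\mathcal F}^2=(1-\lambda^2)\|u\|^2-2\lambda\operatorname{Re}\sum_b[u_b,v_b]_b .\tag{4}$$
By definition, $u_{-b}\circ\gamma_{-b}=U_{-b}v_b$ and $v_{-b}\circ\gamma_{-b}=U_{-b}u_b$. So (S3) and unitarity give
$$[u_{-b},v_{-b}]_{-b}=-[v_b,u_b]_b=-\overline{[u_b,v_b]_b}.$$
The sum in (4) is therefore purely imaginary, and $\lambda^2<1$. ∎

**Proposition 2.** *Under the hypothesis of Theorem B(c), $\|\mathcal L\|\le\Delta^2$.*

*Proof.* By shrinking the $D_b^*$ slightly and passing to the limit, we may assume that their closures are disjoint. Put $f_b=\sum_{c\neq b}v_c$. Apply (S1) and (S2) to $v=\sum v_c$ on the common exterior of the $D_b^*$. This gives
$$\sum_b\|f_b\|^2_{D_b^*}\le\sum_b\|v_b\|^2_{\widehat{\mathbb C}\setminus D_b^*}.$$
Expand in powers of a coordinate in which $D_b$ and $D_b^*$ are concentric. Using (3), we obtain
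$$\|f_b\|_{D_b}\le\Delta\|f_b\|_{D_b^*},\qquad\|v_b\|_{\widehat{\mathbb C}\setminus D_b^*}\le\Delta\|u_{-b}\|_{D_{-b}}.$$
Hence $\|\mathcal Lu\|^2\le\Delta^4\|u\|^2$. ∎

## 3. Construction of the kernel

### 3.1 The generating function

Write $\delta_1\in\mathcal A$ for the index of the leftmost letter of a reduced word $\delta$. For each $(z,z_0,\tau)\in Y$ there is $m\ge2$ such that
$$\delta(x)\in D_{\delta_1}\quad\text{whenever }|\delta|=m\text{ and }x\in\{z,z_0,\tau\}.\tag{5}$$
To see this, write $x=\nu x'$ with $x'\in\overline{\mathcal F}$ and take $m\ge|\nu|+2$. The reduced form of $\delta\nu$ begins with the first two letters $\gamma_a\gamma_b$ of $\delta$. So $\delta x\in\gamma_a(\overline{D_b})\subset D_a$.

Condition (5) persists on a compact neighbourhood of $(z,z_0,\tau)$, and we work on such a neighbourhood.

Let $|\alpha|=m$ and suppose $\alpha\gamma_a$ is reduced. By (5), the only pole $\alpha^{-1}\tau$ of $h_\tau\circ\alpha$ lies in some $D_c$ with $c\ne a$. We can therefore define $u^\alpha\in\mathcal H$ by
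$$u^\alpha_a=\rho(\alpha)^{-1}h_\tau\circ\alpha\ \text{ if }\alpha\gamma_a\text{ is reduced},\qquad u^\alpha_a=0\ \text{ otherwise}.$$
For $|\delta|=m$ define a bounded linear map on $\mathcal H$ by
$$\Lambda_\delta u=\rho(\delta)^{-1}\big(u_{\delta_1}(\delta z)-u_{\delta_1}(\delta z_0)\big).$$
Both $u^\alpha$ and $\Lambda_\delta$ depend holomorphically on $(z,z_0,\tau)$.

A word of length $2m+n$ has a unique reduced factorization $\alpha\beta\delta$ with $|\alpha|=|\delta|=m$. The points $\beta\delta z$ and $\beta\delta z_0$ lie in a domain $D_a$ on which $h_\tau\circ\alpha$ is bounded. So the terms $k_\sigma$ with $|\sigma|\ge2m$ are holomorphic and uniformly bounded on our neighbourhood. Iterating the definition of $\mathcal L$ gives
$$\sum_{\substack{|\beta|=n\\ \alpha\beta\delta\ \text{reduced}}}k_{\alpha\beta\delta}=\Lambda_\delta\mathcal L^nu^\alpha .\tag{6}$$
Consequently, for small $t$,
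$$\Phi(t;z,z_0):=\sum_\sigma t^{|\sigma|}k_\sigma=\sum_{|\sigma|<2m}t^{|\sigma|}k_\sigma+t^{2m}\sum_{|\alpha|=|\delta|=m}\Lambda_\delta(1-t\mathcal L)^{-1}u^\alpha.\tag{7}$$
The right side continues $\Phi$ holomorphically to
$$\mathcal U=\{t\in\mathbb C:1-t\mathcal L\text{ is invertible}\}.$$
Since $\mathcal L$ is compact, $\mathcal U$ is the complement of a closed discrete set, so it is connected. By Proposition 1 it contains $[-1,1]$. We define
$$M(z,z_0,\tau)=\Phi(1;z,z_0).$$

### 3.2 The kernel properties

Properties 1 and 2, and holomorphy off $G\tau$, follow from (7).

For property 3, let $\Phi_a$ be the part of $\Phi$ that comes from words ending in $\gamma_a$. By (6) it also continues to $\mathcal U$. We have
$$k_\sigma(\gamma_az,\gamma_az_0,\tau)=U_a\,k_{\sigma\gamma_a}(z,z_0,\tau).$$
Moreover $|\nu\gamma_a^{-1}|$ equals $|\nu|-1$ if $\nu$ ends in $\gamma_a$, and $|\nu|+1$ otherwise. Hence
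$$\Phi(t;\gamma_az,\gamma_az_0)=U_a\big(t\,\Phi(t;z,z_0)+(t^{-1}-t)\,\Phi_a(t;z,z_0)\big)$$
for small $t\neq0$. Continuing to $t=1$ gives
$$M(\gamma_az,\gamma_az_0,\tau)=U_aM(z,z_0,\tau).$$
The identity $M(z,z_0,\tau)=M(z,z_1,\tau)+M(z_1,z_0,\tau)$ also follows by continuation from small $t$. Together these give property 3 for the generators, and hence for $G$.

For uniqueness, let $f$ be the difference of two kernels. It is holomorphic on $\Omega$ and satisfies $f\circ\gamma_a=U_af+\mathrm{const}$. By (S3), $[f,f]_b=-[f,f]_{-b}$. By (S1), $\|f\|_{\mathcal F}=0$. Since $f(z_0)=0$, we get $f=0$.

## 4. Proof of Theorem B

**(a)** Lindelöf's theorem [Ha, §4.11] states that
$$E_\varepsilon(\lambda):=\sum_{n\ge0}n^{-\varepsilon n}\lambda^n\longrightarrow\frac1{1-\lambda}\qquad(\varepsilon\downarrow0),$$
uniformly on compact subsets of $\mathbb C\setminus[1,\infty)$.

Let $\widetilde\Phi$ be the last term in (7). Choose an open rectangle $V\supset[0,1]$ with $\overline V\subset\mathcal U$. For $t\in\partial V$ we have $1/t\notin[1,\infty)$. Cauchy's formula for Taylor coefficients gives
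$$\sum_{|\sigma|\ge2m}|\sigma|^{-\varepsilon|\sigma|}k_\sigma=\frac1{2\pi i}\int_{\partial V}\widetilde\Phi(t)E_\varepsilon(1/t)\frac{dt}t\longrightarrow\frac1{2\pi i}\int_{\partial V}\frac{\widetilde\Phi(t)}{t-1}\,dt=\widetilde\Phi(1),$$
uniformly on our neighbourhood. The weights of the finitely many other terms tend to 1. The sums converge absolutely because the terms $k_\sigma$ are bounded and there are at most $(2g)^n$ words of length $n$.

**(b)** The function $\psi$ has nonnegative Taylor coefficients, with $\psi(0)=0$ and $\psi(1)=1$. On the closed unit disc,
$$|\psi|\le1,\qquad|\operatorname{Im}\psi|\le\frac{\pi}{4\operatorname{artanh}\kappa}.$$
For $\kappa$ close to 1, $\psi$ therefore maps the closed unit disc into $\mathcal U$. It then maps $\{|x|\le1/\vartheta\}$ into $\mathcal U$ for some $\vartheta\in(\kappa,1)$.

The Taylor polynomial of degree $N$ of $\Phi\circ\psi$, evaluated at $x=1$, equals $\sum_{|\sigma|\le N}w_{N,|\sigma|}k_\sigma$. By Cauchy's estimates it differs from $\Phi(1)$ by $O(\vartheta^N)$.

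**(c)** The estimate follows from (6), (7) and Proposition 2.

For sharpness, take $\gamma_1z=qz$, trivial $\rho$ and $\Delta=|q|^{1/2}$. Let $D_1=\{|z|<\Delta\}$ and $D_{-1}=\{|z|>1/\Delta\}$, and let $D_{\pm1}^*$ be the two sides of the unit circle. Then
$$\sum_{|\sigma|=n}k_\sigma=q^n(z-z_0)\Big(\frac1{\tau^2}+\frac1{zz_0}\Big)+O(|q|^{2n}).\qquad∎$$

## 5. Proof of Theorem A

By (2), the sum in Theorem B(a) is the expectation of a random partial sum of (1). We show that the fluctuations about this expectation vanish, simultaneously in all parameters.

For $\sigma\in\mathbb F_g$, regard $k_\sigma$ as a meromorphic function on
$$\mathcal P_r=PSL_2(\mathbb C)^g\times GL_r(\mathbb C)^g\times\widehat{\mathbb C}^2\times\mathbb C,$$
with coordinates $((\gamma_a),(U_a),z,z_0,\tau)$. Call a point *admissible* if $(\gamma_a)$ is a marked Schottky group, the $U_a$ are unitary, and $(z,z_0,\tau)\in Y$.

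**Lemma 3.** *For each admissible point there are a coordinate ball $W\subset\mathcal P_r$ about it and constants $m$, $C$ and $\theta<1$ with the following property. For $n\ge2m$, the $k_\sigma$ with $|\sigma|=n$ are holomorphic on $W$, and*
$$\sum_{|\sigma|=n}|k_\sigma|^2\le C\theta^{n/2}\quad\text{on }W.$$

*Proof.* Fix the domains $D_a$ and the integer $m$ of the given point. Choose open sets $D_a'\Subset D_a$ containing $\gamma_a(\overline{D_b})$ for all $b\ne-a$.

Restriction from $D_a$ to $D_a'$ is compact in the Dirichlet norm, so it attains its operator norm. It strictly decreases the norm of every nonconstant function. Hence there is $\theta\in(0,1)$ with $\|f\|^2_{D_a'}\le\theta\|f\|_{D_a}^2$ for all $a$ and all holomorphic $f$ on $D_a$.

Choose $W$ so small that the following hold on $\overline W$: condition (5), the inclusions $\gamma_a(\overline{D_b})\subset D_a'$, and the bound $\|U_a\|_{\rm op}\le\theta^{-1/4}$ for all $a\in\mathcal A$. For fixed $a$ the sets $\gamma_a(D_b)$ are disjoint, so
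$$\sum_{b\ne-a}\|f\circ\gamma_a\|^2_{D_b}\le\theta\|f\|^2_{D_a}.$$
By induction on $j$, uniformly on $W$,
$$\sum_{|\nu|=m+j}\ \ \sum_{b:\ \nu\gamma_b\text{ reduced}}\|h_\tau\circ\nu\|^2_{D_b}\le C_1\theta^j .$$
If $\sigma=\nu\delta$ is reduced and $|\delta|=m$, then $\delta z$ and $\delta z_0$ stay in a compact subset of $D_{\delta_1}$. Thus
$$|h_\tau(\sigma z)-h_\tau(\sigma z_0)|\le C_2\|h_\tau\circ\nu\|_{D_{\delta_1}}.$$
Now sum the squares and use $|\rho(\sigma)^{-1}|^2\le r\,\theta^{-|\sigma|/2}$. ∎

**Lemma 4.** *Let $x_j$ be vectors in a Hilbert space with $\sum\|x_j\|^2<\infty$. Let $T_j$ be independent real random variables, and suppose that $p_j(T)=\mathbb P(T_j\le T)$ is summable in $j$ for each $T$. Then, almost surely,*
$$\sum_j\big(\mathbf 1_{T_j\le T}-p_j(T)\big)x_j\longrightarrow0\qquad(T\to\infty,\ T\in\mathbb Q).$$

*Proof.* Let $Z_J(T)$ be the sum over $j\in J$, and let $Z(T)$ be the full sum. Suprema are taken over rational $T$.

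First let $J$ be finite. Take an independent copy $(T_j')$ of $(T_j)$ and independent uniform signs $\epsilon_j$. By Jensen's inequality and symmetry,
$$\mathbb E\sup_T\|Z_J(T)\|^2\le\mathbb E\sup_T\Big\|\sum_J\epsilon_j(\mathbf 1_{T_j\le T}-\mathbf 1_{T'_j\le T})x_j\Big\|^2\le4\,\mathbb E\sup_T\Big\|\sum_J\epsilon_j\mathbf 1_{T_j\le T}\,x_j\Big\|^2 .$$
Conditionally on $(T_j)$, the last sums are partial sums of $\sum_J\epsilon_jx_j$ in one fixed order. Doob's $L^2$ maximal inequality gives
$$\mathbb E\sup_T\|Z_J(T)\|^2\le16\sum_J\|x_j\|^2 .$$
By Fatou's lemma this also holds for infinite $J$.

For finite $J$ we have $Z_J(T)\to0$. Therefore
$$\mathbb E\limsup_{T\to\infty}\|Z(T)\|^2\le16\sum_{j\notin J}\|x_j\|^2$$
for every finite $J$. The right side can be made arbitrarily small. ∎

*Proof of Theorem A.* Existence and uniqueness were proved in §3.

By second countability, countably many balls $W$ from Lemma 3 cover the admissible points of all the $\mathcal P_r$. Fix one of them. Apply Lemma 4 in the Bergman space of square-integrable holomorphic matrix functions on $W$. The vectors are $k_\sigma+k_{\sigma^{-1}}$, indexed by the pairs with $|\sigma|\ge2m$. Convergence in this space implies locally uniform convergence. So, almost surely,
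$$\sum_{\substack{|\sigma|\ge2m\\ T_\sigma\le T}}k_\sigma-\sum_{|\sigma|\ge2m}|\sigma|^{-|\sigma|/T}k_\sigma\longrightarrow0\tag{8}$$
locally uniformly on $W$, as $T\to\infty$ through the rationals.

Almost surely (8) holds for all the chosen balls at once. Fix such an outcome, and let $G$ and $\rho$ be arbitrary. By (8) and Theorem B(a),
$$k_{\rm id}+\sum_{T_\sigma\le T}k_\sigma\longrightarrow M$$
locally uniformly on $Y$. For large $J$, the partial sum $\sum_{j\le2J}k_{\sigma_j}$ has this form with a rational $T$, and $T\to\infty$ as $J\to\infty$. Individual terms tend to zero locally uniformly by Lemma 3. So the remaining partial sums have the same limit. ∎

## 6. Consequences

**Corollary D.** *Fix an enumeration with the property in Theorem A. For every marked Schottky group of rank $g$, the fundamental bidifferential $B(z,w)\,dz\,dw$ of $\Omega/G$, normalized on the cycles $\partial D_a$, and the Schottky–Klein prime function $\omega$ are given by*
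$$B=\sum_{j\ge0}b_{\sigma_j},\qquad\omega(z,w)=(z-w)\prod_{j\ge1}R_{\sigma_{2j}}(z,w),\qquad R_\sigma=\frac{(z-\sigma w)(w-\sigma z)}{(z-\sigma z)(w-\sigma w)}.$$
*Both converge locally uniformly on $(\Omega\cap\mathbb C)^2$. Under the hypothesis of Theorem B(c), both may instead be truncated at word length $N$, with error $O(\Delta^{2N})$.*

*Proof.* Take $\rho$ trivial. By Theorem A, $\partial_zM(z,z_0,w)=\sum_jb_{\sigma_j}(z,w)$. The differential $d_zM$ is $G$-invariant. Its only pole on $\Omega/G$ has principal part $dz/(z-w)^2$. Its periods around the $\partial D_a$ vanish because $M$ is single-valued. These properties characterize $B$.

For all but finitely many $\sigma$,
$$R_\sigma(z,w)=\exp\Big(-\int_w^zk_\sigma(z,w,\tau)\,d\tau\Big)$$
along a fixed path in $\Omega\cap\mathbb C$. These integrals tend to zero and $R_\sigma=R_{\sigma^{-1}}$. So the integrals for $\sigma$ and $\sigma^{-1}$ agree for all long words. Integrating Theorem A, or Theorem B(c), now gives the stated convergence of the product.

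The limit $\omega$ is antisymmetric, and $\omega/(z-w)=1$ on the diagonal. Since $\partial_z\partial_w\log R_\sigma=b_\sigma+b_{\sigma^{-1}}$, we also have $\partial_z\partial_w\log\omega=B$. These properties characterize the prime function. ∎

**The Hilbert problem.** Consider the setting of [AS]: circles $L_\nu=\{|z-x_\nu|=r_\nu\}$, $0\le\nu\le g$, bounding disjoint closed discs. Let $\iota_\nu$ be inversion in $L_\nu$, and let $\gamma_\nu=\iota_\nu\iota_0$ for $\nu\ge1$. Then $D_\nu$ is the interior of $L_\nu$, and $D_{-\nu}=\iota_0D_\nu$. Put
$$\Delta=\max_{\nu\ne\nu'}\frac{r_\nu+r_{\nu'}}{|x_\nu-x_{\nu'}|}<1 .$$
The discs $D_\nu^*=\{|z-x_\nu|<r_\nu/\Delta\}$ and $D_{-\nu}^*=\iota_0D^*_\nu$, $\nu\ge1$, satisfy the hypothesis of Theorem B(c).

By uniqueness, the two kernels of [AS] are our $M$ for the trivial character and for their unitary character $H$. Their series therefore converge with error $O(\Delta^{2N})$ for every circular domain. The convergence is uniform for $z,\tau$ in compact sets that include the boundary circles. So the Cauchy-type integrals in the solution [AS, §§3 and 5] can be evaluated one word length at a time, at this rate, without the first-class hypothesis.

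## 7. Proof of Theorem C

We construct a group from small circles placed on a lattice, where the terms $(x-y)^{-2}$ cancel at each scale. A change of free basis then inserts signs that destroy this cancellation.

Write $\operatorname{gr}(c_n)=\limsup|c_n|^{1/n}$.

**Lemma 5.** *Let $f_n$ be holomorphic on $|\zeta|<1/4$, with $|f_n|\le C^n$. Then there is $\zeta$ with $|\zeta|=1/5$ and $\operatorname{gr}(f_n(\zeta))\ge\operatorname{gr}(f_n(0))$.*

*Proof.* The functions $\frac1n\log|f_n|$ satisfy the sub-mean-value inequality and are uniformly bounded above. By the reverse Fatou lemma, $\log\operatorname{gr}(f_n(0))$ is at most the mean of $\log\operatorname{gr}(f_n(\zeta))$ over $|\zeta|=1/5$. ∎

### Step 1. A matrix of large norm

Let $X=\{u+iv:u,v\in\mathbb Z,\ 0\le u,v<2^{11}\}$. The *address* of $u+iv$ is the string $v_{10}u_{10}\cdots v_0u_0$ of interleaved binary digits. Let $\ell(x,y)$ be the number of digits left in either address after their common prefix is removed. Define the symmetric matrix
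$$(Q_0)_{xy}=\frac{(-1)^{\ell(x,y)}}{(x-y)^2}\quad(x\ne y),\qquad(Q_0)_{xx}=0 .$$
We claim that $\|Q_0\|>5$.

Put $\Sigma_l=\sum_{0<\ell(x,y)\le l}(x-y)^{-2}$, a sum over ordered pairs, and let $n=2^j$. The classes of the relation $\ell\le2j$ are squares of side $n$. Rotating them by a right angle shows that $\Sigma_{2j}=0$.

The classes of the relation $\ell\le2j+1$ are rectangles of width $2n$ and height $n$. In one such rectangle, the difference $u+iv$ occurs $c(u,v)=(2n-|u|)_+(n-|v|)_+$ times. Imaginary parts cancel, so the rectangle contributes
$$W_n=\sum_{|v|<|u|}\big(c(u,v)-c(v,u)\big)\frac{u^2-v^2}{(u^2+v^2)^2}.$$
The bracket equals $n(|u|-|v|)$ when $|u|\le n$, and it is nonnegative when $|u|>n$.

If $1\le|u|\le n$ and $|v|\le|u|/2$, the summand is at least $6n/(25|u|)$. For each such $u$ there are at least $|u|$ such $v$. Hence $W_n\ge12n^2/25$. There are $|X|/(2n^2)$ rectangles, so $\Sigma_{2j+1}\ge6|X|/25$.

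The sum of all entries of $Q_0$ is therefore
$$\sum_{l=1}^{22}(-1)^l(\Sigma_l-\Sigma_{l-1})=-2\sum_{j=0}^{10}\Sigma_{2j+1}\le-\frac{132}{25}|X|.$$
Testing on the constant vector proves the claim.

Let $\mathcal A_0=X\times\{+,-\}$, with $-(x,\pm)=(x,\mp)$. Give $(x,\pm)$ the 23-digit address formed by one digit for the sign followed by the address of $x$. Define $\ell(a,b)$ from these addresses as before. For a large integer $R$, set
$$p_{(x,+)}=x,\qquad p_{(x,-)}=\bar x+R.$$
Let $Q_{ab}=(-1)^{\ell(a,b)}(p_a-p_b)^{-2}$ for $a\ne b$, and $Q_{aa}=0$. Let $J$ be the permutation matrix of $a\mapsto-a$. As $R\to\infty$,
$$JQ\longrightarrow\begin{pmatrix}0&Q_0^*\\Q_0&0\end{pmatrix},$$
a Hermitian matrix of norm $\|Q_0\|$. Fix $R$ so large that the $p_a$ are distinct and $JQ$ has spectral radius greater than 5.

### Step 2. The group

Adjoin two more pairs of letters, whose centres $p_a$ are four further distinct Gaussian integers. Put
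$$\gamma_a(z)=p_a-\frac{\mu_a}{z-p_{-a}},$$
where $\mu_a=\mu$ on $\mathcal A_0$ and $\mu_a=\eta$ on the extra letters. For $0<|\mu|,|\eta|<1/4$ this is a Schottky group $G$, with discs $|z-p_a|<|\mu_a|^{1/2}$. Call the two extra generators $c_0,c_1$, and let $G_0$ be the subgroup generated by the others. Until the end of the proof, $|\sigma|$ refers to this basis.

Let $O$ be the set of points at distance greater than 1 from all centres. If $|x-p_{-a}|\ge1/2$, then $|\gamma_ax-p_a|<1/2$ and $|\gamma_a'(x)|<1$. So for $z,\tau\in O$ and $\sigma\ne\mathrm{id}$, the term $b_\sigma(z,\tau)$ is holomorphic on the full bidisc $|\mu|,|\eta|<1/4$ and bounded there by 4. By the chain rule it vanishes at $\eta=0$ if $\sigma\notin G_0$.

For a reduced word $\sigma=\gamma_{a_1}\cdots\gamma_{a_m}\in G_0$, put $d(\sigma)=\sum_{j<m}\ell(-a_j,a_{j+1})$. Define
$$P_m(t)=\sum_{\sigma\in G_0,\ |\sigma|=m}t^{2d(\sigma)}\,b_\sigma(z,\tau).$$
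As $\mu\to0$,
$$\mu^{-m}b_\sigma\longrightarrow(\tau-p_{a_1})^{-2}\Big(\prod_{j<m}(p_{-a_j}-p_{a_{j+1}})^{-2}\Big)(z-p_{-a_m})^{-2}.$$
With $\mathbf v(z)=((z-p_a)^{-2})_{a\in\mathcal A_0}$, this gives
$$\mu^{-m}P_m(i)\big|_{\mu=0}=\mathbf v(\tau)^{\mathsf T}(JQ)^{m-1}J\,\mathbf v(z).$$

The functions $(z-p_a)^{-2}$ are linearly independent. So the vectors $\mathbf v(z)$, for $z$ in any nonempty open subset of $O$, span $\mathbb C^{\mathcal A_0}$. By the spectral radius formula, we can fix distinct $z,\tau\in O$ for which the last sequence has growth rate greater than 5.

By Schwarz's lemma, $\mu^{-m}P_m(i)$ satisfies the bound in Lemma 5. We can therefore fix $\mu$ with $|\mu|=1/5$ and
$$\operatorname{gr}(P_m(i))>1.\tag{9}$$

### Step 3. A pole inside the unit disc

Let $\Psi(t,s)=\sum_{m\ge1}P_m(t)s^m$. On the scalar space $\mathcal H$ of $G_0$, define the compact operators
$$(\mathcal L_tu)_b=\sum_{a\neq-b}t^{2\ell(-a,b)}\,u_a\circ\gamma_a .$$
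As in (6), we have $\Psi=s\Lambda(1-s\mathcal L_t)^{-1}u$, where $u_a=h_\tau|_{D_a}$ and $\Lambda f=\sum_b(f_b\circ\gamma_b)'(z)$.

Locally, $s\mathcal L_t$ is a fixed finite-rank operator plus an operator of norm less than 1. For each $t$, the operator $1-s\mathcal L_t$ is invertible outside a discrete set of $s$. Cramer's rule thus shows that $\Psi$ is meromorphic on $\mathbb C^2$. It is holomorphic near $s=0$, and its polar set meets each line $t=\mathrm{const}$ discretely.

By (9), the polar set contains a point $(i,s_0)$ with $0<|s_0|<1$. Near that point write $\Psi=\Psi_1/\Psi_2$ with coprime holomorphic germs. Their common zeros are isolated. By the Weierstrass preparation theorem, $\{\Psi_2=0\}$ is an unbranched finite cover of a small punctured disc about $t=i$. Hence there are an open disc $V$ meeting the unit circle and a holomorphic function $\phi$ on $V$ such that
$$0<|\phi|<1,\qquad\Psi_2(t,\phi(t))=0\ne\Psi_1(t,\phi(t))\qquad(t\in V).$$

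The functions $t^{2N+1}/\phi(t)$ omit the value 0 on $V$. As $N\to\infty$ they tend to 0 inside the unit circle and to $\infty$ outside it, so they do not form a normal family. By Montel's theorem one of them takes the value 1. Fix $N$ and $t_*\in V$ with $t_*^{2N+1}=\phi(t_*)$. Then $0<|t_*|<1$.

The curve $s=t^{2N+1}$ passes through the origin, so it does not lie in the polar set. Thus $\Psi(t,t^{2N+1})$ is meromorphic on $\mathbb C$, and it has a pole at $t_*$. Its Taylor coefficients at 0 therefore have growth rate greater than 1.

### Step 4. The new basis

If $a\in\mathcal A_0$ has address $j_0\cdots j_{22}$, put
$$\nu_a=c_{j_0}\cdots c_{j_{22}}\,c_0^N,\qquad\tilde\gamma_a=\nu_a^{-1}\gamma_a\nu_{-a}.$$
Then $\tilde\gamma_{-a}=\tilde\gamma_a^{-1}$. The elements $c_0$, $c_1$ and $\tilde\gamma_{(x,+)}$ form a free basis of $G$, and hence a marking by [Ch]. Let $\|\sigma\|$ denote length in this basis.

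We have $\|\nu_a\|=23+N$, and $\|\nu_a^{-1}\nu_b\|=2N+2\ell(a,b)>0$ for $a\ne b$. A reduced word $\sigma=\gamma_{a_1}\cdots\gamma_{a_m}\in G_0$ equals
$$\nu_{a_1}\tilde\gamma_{a_1}\,(\nu_{-a_1}^{-1}\nu_{a_2})\,\tilde\gamma_{a_2}\cdots\tilde\gamma_{a_m}\nu_{-a_m}^{-1}.$$
Cancellation occurs only inside the parentheses, so
$$\|\sigma\|=(2N+1)m+2d(\sigma)+46 .$$

For $n\ge1$ let $f_n(\eta)=\sum_{\sigma\in G,\ \|\sigma\|=n}b_\sigma(z,\tau)$. By Step 2 these functions satisfy the hypotheses of Lemma 5, and
$$\sum_{n\ge1}f_n(0)t^n=t^{46}\,\Psi(t,t^{2N+1}).$$
By Step 3, $\operatorname{gr}(f_n(0))>1$. Lemma 5 gives $\eta$ with $|\eta|=1/5$ and $\operatorname{gr}(f_n(\eta))>1$. The points $z,\tau$ are distinct points of the original fundamental domain, so they lie in different orbits. The group $G$ with its new marking proves Theorem C. ∎

This example has rank $4^{11}+2$. No attempt was made to minimize the rank.
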